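# Efficiency Limits of Multilayer Thermionic Refrigerators and Generators

Claude

*Autonomous unpublished manuscript*

**Abstract**

The limiting efficiency of a multilayer thermionic device is found exactly. The number of barriers, their transmission functions, and the bias are all optimized. Lattice conduction is included, and the currents are not linearized. The limit is approached by a graded stack of band-pass filters, which beats the best single filter. For Richardson barriers the best grading is given in closed form. Whitney's bound on efficiency at given power is proved for every stack and for one thermalizing probe. It fails for two probes.

---

Mahan, Sofo and Bartkowiak (MSB) [1] proposed cooling and power generation by ballistic emission over a sequence of barriers. They took all barriers to have the same height. They linearized the currents in each layer and found the efficiency numerically. Here we find the best that any such stack can do.

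What is already known? Vining and Mahan [2] compared the linearized device with a thermoelectric. For a bounded transmission, the best linear figure of merit comes from a rectangular energy window [3]. Whitney [4] showed that one window also gives the best nonlinear efficiency at given power. Zebarjadi [5] treated one Richardson barrier at large bias. Recently Ding, Chen, Xu and Duan [6] found the best nonlinear efficiency of one barrier of any shape, with lattice conduction. Theirs is the closest result to ours. These nonlinear optima are all for a single barrier.

Whitney also asked whether thermalizing the electrons inside the device could beat his bound. He showed that it cannot in certain limits, and left the general case open [4,7]. The question matters here because the electrons in a multilayer thermalize in every electrode.

Our results are as follows.

1. The supremum of the efficiency over all stacks follows from one first-order equation, with one initial value to vary. It is given by eqn. (12) for refrigerators and eqn. (22) for generators.
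2. For bounded transmission and constant lattice conductance, this supremum is strictly above the optimum of Ref. [6]. A stack can cool in a range where no single barrier can.
3. The linear figure of merit bounds the efficiency at any bias.
4. Without a magnetic field, Whitney's bound holds at all powers for his model of relaxation, and for all stacks. A bridge with two inner electrodes violates it.

The main idea is that a ballistic barrier at any bias carries exactly the currents of a certain thermoelectric leg. This lets us use the methods developed for graded legs [8–11].

The model is that of MSB, with a general transmission function. Set $k_B=e=h=1$. Electrode $a$ has temperature $T_a$ and chemical potential $\mu_a$. Its occupation is $f_a=f(x_a)$, where $x_a=(E-\mu_a)/T_a$. The particle and energy currents from $a$ to $b$ are

$$J=\int \tau(E)\,(f_a-f_b)\,dE, \tag{1}$$

$$U=\int E\,\tau(E)\,(f_a-f_b)\,dE+\int_{T_b}^{T_a}\kappa(T)\,dT. \tag{2}$$

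The heat leaving $a$ is $U-\mu_aJ$. The lattice conductance $\kappa$ of one barrier is continuous and positive. In MSB it is the constant $1/R_1$.

The transmission $\tau\ge0$ is summed over modes and grows at most as a power of $|E|$. It may depend on the bias, in which case we use its value at the operating point. The function $f$ is the Fermi function. We also allow $f=e^{-x}$ if $\tau$ vanishes below some energy. Write $w=-f'$ and $[u]_+=\max(u,0)$.

A stack has electrodes $0,1,\dots,N$, with one barrier between each neighboring pair. In the steady state every barrier carries the same $J$ and $U$. Heat is drawn from electrode 0, and we take $J>0$. For bounded transmission the case $J<0$ follows by exchanging electrons and holes.

## 1. Refrigeration

### 1.1 Single Barrier

Fix one barrier, with its function $\tau$. At any point $(T,\mu)$ its linear transport coefficients are

$$L_n=\int \tau(\mu+Tx)\,w(x)\,x^n\,dx, \tag{3}$$

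$$G=L_0,\qquad S=\frac{L_1}{L_0},\qquad K=T\Big(L_2-\frac{L_1^2}{L_0}\Big)+\kappa,\qquad \Lambda=\frac{K}{GT}. \tag{4}$$

The figure of merit is $S^2/\Lambda$.

Keep $\tau$ and electrode $b$ fixed, and replace $a$ by a variable electrode $(T,\mu)$. Call the resulting currents $\mathcal J$ and $\mathcal U$. Differentiating eqns. (1) and (2) gives

$$d\mathcal J=G\,(d\mu+S\,dT),\qquad d\mathcal U-\mu\,d\mathcal J=TS\,d\mathcal J+K\,dT. \tag{5}$$

The Appendix shows that the map $(T,\mu)\mapsto(\mathcal J,\mathcal U)$ has a convex range and a continuously differentiable inverse. It sends $a$ to $(J,U)$ and $b$ to $(0,0)$. So the condition

$$(\mathcal J,\mathcal U)=(1-z)\,(J,U),\qquad 0\le z\le1, \tag{6}$$

defines a path $T(z),\mu(z)$ from $a$ to $b$. This is a two-variable form of Kirchhoff's transformation in heat conduction.

Put $Q(z)=U-\mu(z)J$, and let a prime denote $d/dz$. Then eqn. (5) becomes

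$$J=-G\,(\mu'+ST'),\qquad Q=TSJ-KT'. \tag{7}$$

These are the equations of a thermoelectric leg. Nothing was assumed small. The interior of the leg is only a mathematical device, since the real electrons are ballistic. Its end points and currents are the real ones.

The useful variable is the entropy per carrier, $s=Q/(JT)$. The product $Ts$ is the thermoelectric potential of Snyder and Ursell [9]. With $y=S-s$, eqn. (7) gives

$$\frac{T'}{T}=\frac JK\,y,\qquad s'=\frac JK\,(\Lambda+y^2). \tag{8}$$

Thus $s$ always increases, while the temperature can move either way.

Repeating one barrier gains nothing. If $N$ barriers have the same function $\tau(E)$, the sums of eqns. (1) and (2) over the stack telescope. The stack carries $1/N$ of the currents of one barrier between the same terminals, at the same efficiency. Any gain must come from changing $\tau$ along the stack.

### 1.2 Multiple Barriers

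Now take $T_0=T_c$ and $T_N=T_h$. Cooling requires $s_0>0$. The efficiency is the heat removed divided by the input power,

$$\eta_r=\frac{T_cs_0}{T_hs_N-T_cs_0}.$$

For given $s_0$ we must make $s_N$ as small as possible.

Let the barriers be chosen from a family that is closed under rigid shifts in energy. Define

$$c(T,s)=\inf_{y>0}\Big(y+\frac{\Lambda}{y}\Big). \tag{9}$$

The infimum runs over members of the family with $S>s$ at temperature $T$. Assume $c$ is continuous, and locally Lipschitz in $s$. This is verified below for the two families of interest. Let $\sigma(T)$ solve

$$\frac{d\sigma}{d\ln T}=c(T,\sigma),\qquad \sigma(T_c)=s_0. \tag{10}$$

First we show that no stack does better than $\sigma$. Join the legs of the $N$ barriers end to end. Both $T$ and $s$ are continuous along the joined path. The temperature need not be monotonic, so let $m(z)$ be the largest value of $\ln T$ reached up to $z$.

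The function $m$ is Lipschitz. At almost every $z$, either $m'=0$, or else $m=\ln T$ and $m'=T'/T>0$. In the second case $y>0$, and eqn. (8) gives $s'=(y+\Lambda/y)\,m'$. In both cases

$$s'\ge c(e^m,s)\,m'.$$

The difference $D=s-\sigma(e^m)$ starts at zero and obeys $D'\ge-C|D|$, with $C$ locally bounded. By Gronwall's inequality, $D\ge0$ until the path first reaches $T_h$. In particular, $\sigma$ stays finite that far. Afterwards $s$ can only increase. Every stack therefore obeys

$$s_N\ge\sigma(T_h). \tag{11}$$

Next we show that this bound can be approached. Suppose $\sigma(T_h)$ is finite, and fix a small $\delta>0$. Consider the rectangle $T_c\le T\le T_h$, $s_0\le s\le\sigma(T_h)+1$. By continuity and compactness it can be covered by finitely many closed cells with the following property. In each cell one barrier, placed at a fixed position relative to $\mu$, has $y>0$ and $y+\Lambda/y<c+\delta$.

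Choose a small $J$ and set $U=J(\mu_0+T_cs_0)$. Build the stack one barrier at a time. After electrode $i$, use the barrier of a cell containing $(T_i,s_i)$. By the inverse function theorem, the nonlinear eqns. (1) and (2) have a nearby solution for electrode $i+1$. Eqn. (8) gives, uniformly over the cells,

$$\Delta\ln T=\frac JK\,y+o(J),\qquad \Delta s=\frac JK\,(\Lambda+y^2)+o(J).$$

The points $(\ln T_i,s_i)$ form an Euler polygon for eqn. (10), with slope error at most $\delta+o(1)$. They stay within a constant times $\delta+o(1)$ of $\sigma$, so $s$ remains in the allowed range. They reach $T_h$ after a number of steps of order $1/J$.

The last step may overshoot $T_h$ by $O(J)$. In both families below, the last barrier can be shifted in energy until its $y$ changes sign. Some intermediate shift lands exactly on $T_h$, and changes $s_N$ only by $O(J)$.

Let $J\to0$ and then $\delta\to0$. The supremum over all stacks is

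$$\boxed{\ \eta_r^{*}=\sup_{s_0>0}\ \frac{T_c\,s_0}{T_h\,\sigma(T_h)-T_c\,s_0}\ } \tag{12}$$

Only those $s_0$ for which $\sigma(T_h)$ is finite are included. If there are none, no stack cools.

### 1.3 Richardson Barriers

The currents of MSB correspond to $f=e^{-x}$ and $\tau=A\,[E-E_b]_+$, where $A$ is Richardson's constant. We let the top $E_b$ of each barrier be chosen freely. Put $b=(E_b-\mu)/T$ and $T_R^2=\kappa/A$, with $\kappa$ constant. Then $G=ATe^{-b}$ and $S=b+2$, and

$$\Lambda=2+\Big(\frac{T_R}{T}\Big)^2e^{b}=2+\zeta e^{y},\qquad \zeta=\Big(\frac{T_R}{T}\Big)^2e^{s-2}.$$

The quantity $y+\Lambda/y$ is stationary where

$$\zeta e^y(y-1)+y^2-2=0. \tag{13}$$

The left side is negative at $y=0$ and diverges to $+\infty$ in both directions. Its derivative is $y(2+\zeta e^y)$. So there is one simple root of each sign. The positive root lies between $1$ and $\sqrt2$. It gives the minimum in eqn. (9), so $c$ is smooth. At either root,

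$$y+\frac\Lambda y=y-1+\frac1{y-1}.$$

Eqn. (10) and the definition of $\zeta$ give the first relation below. Eqn. (13) gives the second:

$$\frac{d\ln\zeta}{d\ln T}=\frac{(2-y)^2}{y-1},\qquad \frac{d\ln \zeta}{dy}=\frac{y^2(2-y)}{(y^2-2)(y-1)}.$$

Their ratio is $d\ln T/dy=y^2/[(y^2-2)(2-y)]$. Integration by partial fractions gives

$$T=T_*\,\frac{|y-\sqrt2|^{(1+\sqrt2)/2}\;|y+\sqrt2|^{(1-\sqrt2)/2}}{(2-y)^2}, \tag{14}$$

$$b=\ln\left[\Big(\frac{T}{T_R}\Big)^2\,\frac{2-y^2}{y-1}\right],\qquad \sigma=b+2-y. \tag{15}$$

These formulas give the best barrier height $\phi=bT$ at each temperature. The constant $T_*$ takes the place of $s_0$ in eqn. (12). In the refrigerator $y$ falls as $T$ rises, so the barriers should grow toward the hot end.

### 1.4 Barriers of Any Shape

Now use Fermi statistics and allow every transmission with $0\le\tau\le M$. Here $M$ is the number of modes. This is the class treated for one barrier in Refs. [4,6]. Define

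$$H(u,v)=\int w(x)\,[(x-u)(v-x)]_+\,dx.$$

For any barrier and any $u,v$, eqn. (4) gives the identity

$$\int\tau\,w\,(x-u)(v-x)\,dx-\frac\kappa T=G\,\big[(S-u)(v-S)-\Lambda\big]. \tag{16}$$

Take $u=s$ and $v=s+y+\Lambda/y$. The right side vanishes, so $MH(s,v)\ge\kappa/T$. Equality holds only if $\tau=M$ for $x$ between $s$ and $v$, and $\tau=0$ elsewhere.

Conversely, take such a window with $v>s$ and $MH(s,v)=\kappa/T$. Its $S$ lies inside the window, so $y>0$. Eqn. (16) then gives $y+\Lambda/y=v-s$.

The function $H(s,s+c)$ rises from zero to infinity with $c$, and has a positive derivative. So the infimum (9) is the unique positive root of

$$M\,T\,H(s,s+c)=\kappa(T). \tag{17}$$

This root is continuous in $(T,s)$ and smooth in $s$. Eqns. (10), (12) and (17) solve the problem.

The optimal design is simple. Each barrier is a window of width $Tc$. Its lower edge is at $E=\mu+Ts=U/J$. Since $U$ and $J$ are conserved, *all the windows share one edge*. For one barrier this edge was found in Ref. [6]. As $\kappa\to0$ the windows shrink to the single energy of the reversible material of Humphrey and Linke [12].

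For the rest of this section let $\kappa$ be constant, as in Refs. [1,6]. We show that no finite stack has equality in eqn. (11).

Suppose one did. A positive value of $D$ would stay positive, so $D=0$ throughout. Since $s$ strictly increases, $T$ must also strictly increase, and $y+\Lambda/y=c$ everywhere. The first barrier is then the optimal window at every point of its own leg.

Its width $W=Tc$ is fixed, so $dc/d\ln T=-c$. Since $ds/d\ln T=c$, the edge $v=s+c$ is constant as well. Eqn. (17) becomes

$$\frac{\kappa}{M}=W\int_0^{c}w(v-u)\,u\Big(1-\frac uc\Big)\,du. \tag{18}$$

The right side strictly increases with $c$. But $c=W/T$ varies along the leg, which is a contradiction. Thus *every finite stack is beaten by some other finite stack*. In particular, the optimal single filter of Ref. [6] is beaten by a multilayer with the same $M$ and the same $\kappa$ per barrier.

The gain can be qualitative. Define $T_\kappa=\kappa/M$, which is $h\kappa/(k_B^2M)$ in ordinary units. For one barrier, $(E-\mu_c)(f_c-f_h)$ is positive on only one side of $\mu_c$. This gives Whitney's limit [4] on the cooling power,

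$$Q_c\le\frac{\pi^2}{12}MT_c^2-\kappa\,(T_h-T_c). \tag{19}$$

No single barrier cools once $T_h-T_c\ge\pi^2T_c^2/(12T_\kappa)$.

For the stack, use $w(x+s)\ge e^{-s}w(x)$ for $s\ge0$, and $w(x)\ge\frac14-\frac{x^2}{16}$. They give

$$H(s,s+1)\ge e^{-s}\Big(\frac1{24}-\frac1{320}\Big)>\frac{e^{-s}}{26}.$$

Put $\Theta=26\,T_\kappa$ and suppose $T_c>\Theta$. Along the curve $s=\ln(T/\Theta)$, eqn. (17) gives $c<1$. A solution of eqn. (10) that starts on this curve therefore stays below it. Hence

$$\eta_r^*\ge\left[\frac{T_h\ln(T_h/\Theta)}{T_c\ln(T_c/\Theta)}-1\right]^{-1}>0. \tag{20}$$

A stack can cool to any temperature above $26\,T_\kappa$, however hot the other side is. For one barrier, the lowest temperature grows at least as $\sqrt{T_h}$.

## 2. Power Generation

For a generator, $T_0=T_h$ and $T_N=T_c$. The efficiency is the output power divided by the heat drawn,

$$\eta_g=1-\frac{T_cs_N}{T_hs_0}.$$

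Again we want the smallest $s_N$. Eqn. (8) still holds, but now progress is made where $y<0$. The arguments of Sec. 1.2 apply with $-\ln T$ in place of $\ln T$. Define

$$\bar c(T,s)=\inf_{y<0}\Big|y+\frac\Lambda y\Big|,\qquad \frac{d\bar\sigma}{d\ln T}=-\bar c(T,\bar\sigma),\qquad \bar\sigma(T_h)=s_0. \tag{21}$$

Every stack has $s_N\ge\bar\sigma(T_c)$, and this value is approached. The supremum over all stacks is

$$\boxed{\ \eta_g^*=1-\inf_{s_0>0}\ \frac{T_c\,\bar\sigma(T_c)}{T_h\,s_0}\ } \tag{22}$$

For Richardson barriers one takes the negative root of eqn. (13), which lies below $-\sqrt2$. Eqns. (14) and (15) hold unchanged on this branch.

For barriers of any shape, eqn. (16) gives

$$M\,T\,H(s-\bar c,\,s)=\kappa(T). \tag{23}$$

The common edge $U/J$ is now the top of each window. For constant $\kappa$, the argument of eqn. (18) holds with $w(v+u)$ in place of $w(v-u)$. So the best single-barrier generator is also strictly beaten.

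## 3. Thermoelectric Bound

The figure of merit is often thought to lose its meaning outside linear response [4,6]. For the currents (1) and (2) it still gives a rigorous limit.

Suppose every barrier has $S^2/\Lambda\le\mathcal Z(T)$ for all $\mu$ and for $T_c\le T\le T_h$. Take $\mathcal Z$ positive and continuous, and put

$$\varepsilon(T)=\frac{\sqrt{1+\mathcal Z}-1}{\sqrt{1+\mathcal Z}+1}.$$

Let $p(T)$ be either $\varepsilon$ or $1/\varepsilon$ on this interval. Both choices satisfy $(1-p)^2\mathcal Z=4p$. Outside the interval let $p=1$. Define $V(T)=\exp(-\int^T p\,dT/T)$. Along a leg, eqn. (7) gives almost everywhere

$$(VQ)'=V\left[\frac{J^2}{G}+(1-p)\,SJT'+\frac{pK}{T}\,T'^2\right].$$

The bracket is a nonnegative quadratic form in $J$ and $T'$, because $(1-p)^2S^2\le4p\Lambda$. So $VQ$ cannot decrease across a barrier. Sum over the barriers. The inner electrodes drop out by heat balance, and we find

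$$\eta_g\le1-\exp\left(-\int_{T_c}^{T_h}\varepsilon\,\frac{dT}T\right),\qquad \eta_r\le\left[\exp\left(\int_{T_c}^{T_h}\frac{dT}{\varepsilon T}\right)-1\right]^{-1}. \tag{24}$$

The right sides are the familiar efficiencies of an infinitely staged thermoelectric [8,11]. The new point is that they bound ballistic barriers at any bias.

The proof did not require a common current. It also covers barriers in parallel, and current fed to the inner electrodes by leads that carry no heat. Ref. [6] found a nonlinear enhancement over the usual formula evaluated at the mean temperature. Eqn. (24) limits any such enhancement.

## 4. Finite Power

The limits above are approached with currents of order $1/N$. Can inner electrodes help when the power is prescribed? Whitney's bound [4] is the best efficiency at given power of one barrier with $0\le\tau\le M$ and no lattice conduction. In this section we use Fermi statistics and also allow $\kappa=0$.

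### 4.1 Barriers in Series

Let $M(E)\ge0$ be any bounded function. Denote by $\mathcal C_{ab}$ the set of currents $(J,U)$ that one barrier can carry from $a$ to $b$. We allow $0\le\tau\le M(E)$ and any fraction between 0 and 1 of the lattice term. This set is compact and convex. Its electronic part is discussed in Ref. [13]. We show that for any middle electrode $m$,

$$\mathcal C_{am}\cap\mathcal C_{mb}\subseteq\mathcal C_{ab}. \tag{25}$$

For a function $\ell=\ell_0+\ell_1E$, write $\langle\ell\rangle=\ell_0J+\ell_1U$. A pair of currents lies in $\mathcal C_{ab}$ exactly when, for every such $\ell$,

$$\langle\ell\rangle\le\int M\,[\ell\,(f_a-f_b)]_+\,dE+\Big[\ell_1\int_{T_b}^{T_a}\kappa\,dT\Big]_+. \tag{26}$$

Treat the lattice as one extra energy. There the value of $\ell$ is its slope, and $f_a-f_b$ is replaced by the lattice current. At every energy, including this one, $f_a-f_b$ has the sign of $x_b-x_a$. If $\kappa=0$ the extra energy is omitted.

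Put

$$X=x_m-x_a,\qquad Y=x_b-x_m,\qquad F_1=f_a-f_m,\qquad F_2=f_m-f_b.$$

Then $F_1$ has the sign of $X$, and $F_2$ has the sign of $Y$. It is enough to split each $\ell$ into two such functions, $\ell=\ell^{(1)}+\ell^{(2)}$, so that at every energy

$$[\ell^{(1)}F_1]_++[\ell^{(2)}F_2]_+\le[\ell\,(F_1+F_2)]_+. \tag{27}$$

Adding eqn. (26) for the two barriers then gives eqn. (26) for the pair $a,b$.

Suppose first that $X$ and $Y$ are linearly independent. Write $\ell=\xi X+\nu Y$. There are four cases.

- If $\xi,\nu\le0$, take $\ell^{(1)}=\xi X$ and $\ell^{(2)}=\nu Y$. The left side of eqn. (27) is zero.
- If $\xi,\nu\ge0$, take $\ell^{(1)}=\nu Y$ and $\ell^{(2)}=\xi X$. The left side vanishes unless $XY>0$. There $\ell^{(1)},\ell^{(2)},F_1,F_2$ have a common sign, and eqn. (27) follows.
- If $\xi<0<\nu$, take $\ell^{(1)}=\ell$ and $\ell^{(2)}=0$. Where $\ell F_1>0$ we have $\nu XY>|\xi|X^2$. So $F_2$ has the sign of $F_1$, and eqn. (27) follows.
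- If $\nu<0<\xi$, exchange the two barriers in the previous case.

Now suppose $X$ and $Y$ are dependent. If either vanishes identically, the currents are zero. If $Y$ is a positive multiple of $X$, take $\ell^{(1)}=\ell$. If it is a negative multiple, use the entropy productions $\langle X\rangle$ and $\langle Y\rangle$ of the two barriers. Both are nonnegative, so both vanish. The integrand of $\langle X\rangle$ is nonnegative, so the currents are again zero. This proves eqn. (25).

By induction, *any stack has the same currents as one barrier between the same terminals*. That barrier obeys the same bound on $\tau$, and carries a fraction of the lattice current. Removing its lattice current can only improve it. Whitney's bound therefore holds for every stack, at every power, for both generators and refrigerators.

This does not conflict with Sec. 1.4. There the single barrier had to carry the full lattice current.

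Whitney's model of relaxation has one probe $m$, together with a direct path from $a$ to $b$. Without a magnetic field the transmissions are symmetric. With $M$ modes in each outer lead they obey

$$\tau_{ab}+\tau_{am}\le M,\qquad \tau_{ab}+\tau_{mb}\le M.$$

Apply eqn. (25) with $\kappa=0$ and $M(E)=M-\tau_{ab}(E)$. The path through the probe is replaced by an elastic transmission of at most $M-\tau_{ab}$. The total transmission is then at most $M$. This proves his bound for that model at all powers and temperatures.

### 4.2 A Bridge

The bound fails with two probes. Set $\kappa=0$, and represent electrode $i$ by the point $\theta_i=(\beta_i,\beta_i\mu_i)$, with $\beta_i=1/T_i$. The occupations of $i$ and $j$ cross at the energy $E_{ij}$, which is the slope of the line joining their points.

Connect them by a window of height $M$ and small width $W$, just above or just below $E_{ij}$. Put $g_{ij}=\pm MwW^2/2$ for these two choices, with $w$ evaluated at the crossing. Expanding eqns. (1) and (2) gives the currents and the entropy production,

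$$(J,U)=g_{ij}\,(\theta_j-\theta_i)+O(W^3),\qquad \Sigma=\frac{|2g_{ij}|^{3/2}\,(\beta_j-\beta_i)^2}{3\sqrt{Mw}}+O(W^4). \tag{28}$$

Whitney showed that at small power the best single-barrier generator is one such window. Its reduced crossing energy $x$ tends to the point where $x^3w(x)$ is largest [4]. Keep the corresponding terminals $\theta_h$ and $\theta_c$.

Let $\bar\theta$ be their midpoint. Take a vector $n=(1,E_*)$ with $E_*\ne E_{hc}$, and a small $\delta>0$. Place two probes at

$$\theta_1=\bar\theta+\delta n,\qquad \theta_2=\bar\theta-2\delta n.$$

For small $g>0$ choose

$$g_{hc}=3g,\qquad g_{h1}=g_{1c}=4g,\qquad g_{h2}=g_{2c}=2g,\qquad g_{12}=-\tfrac83\,g.$$

To leading order, the currents leaving probe 1 are $-8g\delta n+8g\delta n=0$. Those leaving probe 2 also cancel. The currents leaving the hot terminal are $6g(\theta_c-\theta_h)$.

The balance can be made exact. Divide the widths by $\sqrt g$ and the currents by $g$. The four balance equations are then smooth in $\sqrt g$ and the scaled widths. At each probe the directions to $\theta_h$ and $\theta_c$ are independent. So the Jacobian with respect to the four probe-to-terminal widths is nonsingular. The implicit function theorem gives an exact steady state, with relative corrections $O(\sqrt g)$.

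The six crossing energies are distinct. For small $g$ the windows are therefore disjoint. The *sum* of all six transmissions is at most $M$ at every energy.

A single window with $g_{hc}=6g$ has the same power to leading order. Let $g\to0$ and then $\delta\to0$. By eqn. (28), the ratio of the two entropy productions tends to

$$\frac{3^{3/2}+\tfrac12\,4^{3/2}+\tfrac12\,2^{3/2}}{6^{3/2}}=\frac{3\sqrt3+4+\sqrt2}{6\sqrt6}<0.73. \tag{29}$$

At power $P$ one has $\eta_C/\eta_g-1=T_c\Sigma/P$, where $\eta_C$ is the Carnot efficiency. At low power the bridge thus closes more than a quarter of the gap between Whitney's bound and $\eta_C$. By Sec. 4.1, two is the smallest number of probes that can beat the bound without a magnetic field.

## 5. Discussion

Eqns. (12) and (22) give the limiting efficiency of a multilayer thermionic device with lattice conduction. They cover any number of barriers, any bias, and temperature profiles that overshoot. The optimal stack is graded. For Richardson barriers the grading is given by eqns. (14) and (15). For barriers of any shape it consists of windows with one common edge.

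The gain depends on the temperature range. As $T_h\to T_c$, eqn. (24) reduces to the linear efficiency of the best single barrier. Grading therefore gains nothing at leading order in a small temperature difference. Over a wide range it can decide whether the device cools at all, as eqns. (19) and (20) show.

The limiting efficiency is approached at vanishing power. For $\kappa>0$ and prescribed power we have given upper bounds, but not the exact optimum.

The model also idealizes the device. Electrons and phonons share one temperature in each electrode. The lattice conductance does not depend on the shape of the barrier, and the windows have sharp edges. Whether a stack outperforms a bulk thermoelectric still depends on the values of $M$ and $\kappa$ that materials allow [2].

### Appendix

Here we justify the path in eqn. (6). Values of $\kappa$ above the hottest electrode do not enter any current. We may therefore redefine them so that $\int^\infty\kappa\,dT=\infty$.

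Use the variables $\beta=1/T>0$ and $\alpha=\mu/T$, so that $x=\beta E-\alpha$. The vector field $(-\mathcal U,\mathcal J)$ has the Jacobian

$$\int\tau\,w\begin{pmatrix}E^2&-E\\-E&1\end{pmatrix}dE+\begin{pmatrix}\kappa T^2&0\\0&0\end{pmatrix}.$$

This matrix is continuous and symmetric. It is positive definite for any nonzero $\tau$. So the field is the gradient of a strictly convex function on the half plane $\beta>0$.

The gradient diverges at the boundary. To see this, let $\mathcal U_e$ be the electronic part of $\mathcal U$. Integrating $\tau\,(f-f_b)(x_b-x)\ge0$ gives

$$(\beta_b-\beta)\,\mathcal U_e\ge(\alpha_b-\alpha)\,\mathcal J.$$

Let $\beta\to0$ while $\alpha$ tends to a finite limit. On any subsequence where $\mathcal J$ is bounded, $\mathcal U_e$ is bounded below. The lattice term then sends $\mathcal U$ to infinity.

Now use Theorem 26.5 of Rockafellar [14]. Let a function be differentiable and strictly convex on an open convex set, and let its gradient diverge at the boundary. The theorem says that the gradient maps this set one-to-one onto an open convex set. Our Jacobian is continuous and nonsingular, so the inverse is continuously differentiable.
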